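\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\BR}{\mathbb R^d}
\newcommand{\BRN}{\mathbb R^{dN}}
\newcommand{\fff}{\mathscr F}
\newcommand{\hhh}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\hp}{H_{\rm p}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hi}{H_{\rm I}}
\newcommand{\heff}{h^V_{\rm eff}}
\newcommand{\vav}{V_{\rm av}}
\newcommand{\la}{\hat\lambda}
\newcommand{\one}{\mathbf 1}
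\newcommand{\Lr}{L^2_{\rm r}}

\title{\sc A short proof of enhanced binding for $N$ relativistic particles in a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hiroshima and Sasaki that $N$ relativistic particles, strongly coupled to a massless scalar Bose field, have a unique ground state even if the uncoupled system has none. Two operator inequalities keep a fixed fraction of every low energy state in a bounded region. A cone of coherent states, invariant under the heat semigroup, then produces the ground state. The argument also removes the upper bound on the coupling constant and the restriction on the scaling parameter.
\end{abstract}

\section{Preliminaries}
\subsection{Introduction}
When particles interact with a massless field, the lowest point of the spectrum is not isolated. Whether it is an eigenvalue cannot be decided by regular perturbation theory.

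\begin{definition}{\bf (Ground state)}
{\rm For a self-adjoint operator $A$ that is bounded below, write $E_0(A)=\inf\sigma(A)$. A nonzero vector in $\ker(A-E_0(A))$ is a ground state of $A$. It is called unique if this kernel has dimension one.}
\end{definition}

For the infrared regular Nelson model, ground states were first constructed for particles that are already bound without the field \cite{spo98,ger00}. One speaks of \emph{enhanced binding} when the coupling creates a ground state that the particles alone do not have. Hiroshima and Spohn \cite{hs01} proved this for the Pauli--Fierz model in the dipole approximation. Hiroshima and Sasaki proved it for $N\ge2$ particles in a scalar field, with nonrelativistic kinetic energy in \cite{hs08} and with relativistic kinetic energy in \cite{hs15}. In their picture the field glues the particles together, and the resulting cluster feels $N$ times the external potential.

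The proof in \cite{hs15} compares cluster thresholds of the Hamiltonian with those of an effective particle Hamiltonian, whose fibers at fixed total momentum are then analyzed. Ground states with an infrared cutoff are constructed by localization in Fock space. Their uniform exponential decay is obtained from a L\'evy process, and the cutoff is removed by a compactness argument. The proof below keeps the physical picture but needs none of these steps.

Two later works treat a single nonrelativistic particle. Hiroshima and Matte \cite{hm22} derive the existence of a ground state of the renormalized Nelson model from a binding condition, by way of massive approximations and decay estimates. Betz, Schmidt and Sellke \cite{bss24} prove enhanced binding for radial monotone potentials by means of the Gaussian correlation inequality. Neither result is used here.

\subsection{Main results}
The Hamiltonian is
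\[
H^V=\hp+\kappa^2\hf+\kappa\hi ,
\]
where $\hp$ describes the particles in an external potential $V$, $\hf$ is the field energy, $\hi$ is a linear interaction proportional to a coupling constant $\alpha$, and $\kappa>0$ is a scaling parameter. Put $E^V=E_0(H^V)$. We prove the following statements.
\begin{description}
\item[(A)] If $H^V-E^V+\one_B$ has a positive lower bound for some bounded set $B$ of particle configurations, then $H^V$ has a unique ground state (Proposition \ref{criterion}).
\item[(B)] If $\sqrt{-\Delta}+NV$ has negative energy, such a set exists for all $|\alpha|>\bar\alpha$ and all $\kappa>0$ (Section \ref{secloc}).
\item[(C)] Hence enhanced binding occurs for all $|\alpha|>\bar\alpha$ and all $\kappa>0$ (Theorem \ref{enhanced}).
\end{description}
Statement (C) contains the main theorem \cite[Theorem 2.3]{hs15}, in which $\kappa>\kappa_0$ and $\bar\alpha<|\alpha|<\bar\alpha(\kappa)$. The other existence theorem of that paper also follows quickly from (A); it is Theorem \ref{weak} below.

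\subsection{Strategies}
{\bf (Invariant cone)}
At a fixed particle configuration, the field evolution in imaginary time maps a coherent state to a positive multiple of a coherent state. The particle evolution only takes positive combinations. So $e^{-tH^V}$ preserves a cone of mixtures of coherent states. On this cone the norm of a vector is bounded, pointwise in the particle positions, by its vacuum component. A minimizing sequence in the cone can therefore tend weakly to zero only if the particles escape to infinity.

The idea of bounding the vacuum overlap through the infrared condition is due to Spohn \cite{spo98}, who works with path integrals; see also \cite{bss24}. The action of Feynman--Kac integrands on coherent states is well known, see e.g.\ \cite{mm18}, and so is the use of self-dual cones for this model, see e.g.\ \cite{miy18}. We have not found the pointwise cone argument in the literature. Its advantage is that partial localization of the particles suffices.

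\medskip\noindent
{\bf (Localization by two operator inequalities)}
Completing the square in the field shows that at strong coupling the particles are close to each other. Averaging a trial state over translations shows that a tight cluster far from the origin costs energy. The second device goes back to Griesemer, Lieb and Loss \cite{gll01}; for relativistic kinetic energies see \cite{gs12}. The choice of a trial function of $x_1$ alone, with its kinetic cost bounded by $\sqrt{-\Delta}$, is taken from \cite{hs15}. Here it is applied directly to $H^V$, which is why $\kappa$ drops out.

\medskip
Section 1.4 defines the model. Section 2 states the theorems and the existence criterion, and Section 3 proves them. Appendix A contains the standard Perron--Frobenius argument for uniqueness.

\subsection{Definition}
Let $N\ge2$ and $d\ge3$. Let $\fff$ be the boson Fock space over $L^2(\BR)$, with vacuum $\Omega$, and let
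\[
\hhh=L^2(\BRN)\otimes\fff=L^2(\BRN;\fff).
\]
Points of $\BRN$ are written $X=(x_1,\dots,x_N)$. Scalar products are linear in the second entry, and identity factors in tensor products are suppressed. With masses $m_j>0$, momenta $p_j=-i\nabla_{x_j}$ and a real potential $V$, set
\[
T_j(p)=\sqrt{p^2+m_j^2}-m_j,\quad T=\sum_{j=1}^NT_j(p_j),\quad
\VV(X)=\sum_{j=1}^NV(x_j),\quad \hp=T+\VV .
\]
The field energy is $\hf={\rm d}\Gamma(\omega)$ with $\omega(k)=|k|$. For $g\in L^2(\BR)$ let $\phi(g)$ be the closure of $a^*(g)+a^*(g)^*$, where $a^*$ is the creation operator. The interaction is
\[
\hi=\alpha\int^\oplus_{\BRN}\phi(g_X)\,dX,\qquad
g_X(k)=\frac1{\sqrt2}\sum_{j=1}^N\la_j(k)e^{-ik\cdot x_j},\qquad\alpha\in\RR .
\]
The standing assumptions are those of \cite{hs15}:
\begin{description}
\item[(V)] The operator $V(1-\Delta)^{-1/2}$ on $L^2(\BR)$ is compact.
\item[(UV)] Each $\la_j$ is an even, nonnegative function in $L^2(\BR)$.
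\item[(IR)] Each $\la_j/\omega$ belongs to $L^2(\BR)$.
\end{description}
They make $\VV$ infinitesimally $T$-bounded and $\hi$ infinitesimally $\hf$-bounded. By the Kato--Rellich theorem, $H^V=\hp+\kappa^2\hf+\kappa\hi$ is self-adjoint and bounded below on $D=D(T)\cap D(\hf)$, and
\begin{equation}\label{kin}
T\le 2H^V+c
\end{equation}
for some $c=c(\alpha,\kappa)$. Operator inequalities on $\hhh$ are meant as inequalities of quadratic forms on $D$. We split
\[
H^V=\hp+F,\qquad F=\int^\oplus_{\BRN}F(X)\,dX,\qquad F(X)=\kappa^2\hf+\kappa\alpha\phi(g_X).
\]
The operator $F$ is self-adjoint and bounded below on $D(\hf)$. Finally, $H^0=T+F$ is the Hamiltonian without external potential.

\section{Existence of a ground state}
\subsection{Coherent states}
For $\eta\in L^2(\BR)$ the exponential vector $\EE(\eta)=\bigoplus_{n\ge0}\eta^{\otimes n}/\sqrt{n!}$ satisfies
\begin{equation}\label{exp}
(\Omega,\EE(\eta))=1,\qquad\|\EE(\eta)\|=e^{\|\eta\|^2/2},\qquad e^{-t\hf}\EE(\eta)=\EE(e^{-t\omega}\eta).
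\end{equation}
The unitary Weyl operators $\WW(\xi)=\WW(-\xi)^*$ obey the standard identities (see e.g.\ \cite{der03})
\begin{align}
\WW(\xi)\EE(\eta)&=e^{-\|\xi\|^2/2-(\xi,\eta)}\EE(\eta+\xi),\label{weyl}\\
\WW(\xi)\hf\WW(\xi)^*&=\hf-\phi(\omega\xi)+(\xi,\omega\xi),\qquad\xi\in D(\omega).\label{shift}
\end{align}
Define
\[
W_{ij}(z)=-\int_{\BR}\frac{\la_i(k)\la_j(k)}{\omega(k)}\cos(k\cdot z)\,dk,\qquad
U(X)=\sum_{i<j}\big(W_{ij}(x_i-x_j)-W_{ij}(0)\big).
\]
Each term of $U$ is bounded, continuous and nonnegative. Further let
\[
\xi_X=-\frac{\alpha}{\kappa}\frac{g_X}{\omega},\qquad M=\|g_0/\sqrt\omega\|^2 ,
\]
where the subscript $0$ stands for $X=0$.

\begin{lemma}\label{square}
For every $X\in\BRN$,
\begin{equation}\label{vanhove}
F(X)=\kappa^2\WW(\xi_X)\hf\WW(\xi_X)^*+\alpha^2(U(X)-M).
\end{equation}
In particular $H^V\ge\hp+\alpha^2(U-M)$.
\end{lemma}
\proof
Expanding $|g_X|^2$ gives $\|g_X/\sqrt\omega\|^2=M-U(X)$. Now apply \eqref{shift} with $\xi=\xi_X$.
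\qed

Up to an additive constant, the lower bound in Lemma \ref{square} is the effective Hamiltonian $\heff=\hp+\alpha^2\sum_{i<j}W_{ij}(x_i-x_j)$ of \cite{hs15}.

\subsection{Main results}
\begin{theorem}{\bf (Existence of ground state)}\label{weak}
Assume (V), (UV) and (IR), and fix $\alpha$. If $E_0(\heff)$ is an isolated eigenvalue of finite multiplicity, then $H^V$ has a unique ground state for all sufficiently large $\kappa$.
\end{theorem}

For enhanced binding we use two more conditions.
\begin{description}
\item[(EN)] (1) $V$ is bounded below and $\liminf_{|x|\to\infty}V(x)=0$.\\
(2) $E_0(\sqrt{-\Delta}+NV)<0$ in $L^2(\BR)$.
\item[(ND)] $W_{ij}(0)<0$ for $i\ne j$; that is, $\la_i\la_j$ does not vanish almost everywhere.
\end{description}

\begin{theorem}{\bf (Enhanced binding)}\label{enhanced}
Assume (V), (UV), (IR), (EN) and (ND). There is $\bar\alpha>0$ such that $H^V$ has a unique ground state for every $|\alpha|>\bar\alpha$ and every $\kappa>0$.
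\end{theorem}

\begin{remark}{\rm
Theorem \ref{enhanced} gives \cite[Theorem 2.3]{hs15} with any $\kappa_0>0$ and with $\bar\alpha(\kappa)=\infty$. The Kato class condition, which is a third part of (EN) in \cite{hs15}, is not needed.}
\end{remark}

\begin{remark}{\rm
Condition (ND) is a tacit hypothesis of \cite{hs15}: it is not listed there, but it is used in the proofs of Lemmas 3.10 and 3.12. It cannot simply be omitted. If all $\la_j$ vanish, then $H^V$ does not depend on $\alpha$, and \cite[Example 2.6]{hs15} gives potentials satisfying (V) and (EN) for which there is no ground state.}
\end{remark}

\subsection{Localization condition}
Both theorems are consequences of the following criterion.

\begin{proposition}\label{criterion}
Assume (V), (UV) and (IR), and let $\alpha\in\RR$, $\kappa>0$. Suppose that there are a bounded measurable set $B\subset\BRN$ and a constant $\gamma>0$ with
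\begin{equation}\label{loc}
H^V-E^V+\one_B\ge\gamma .
\end{equation}
Then $H^V$ has a unique ground state.
\end{proposition}

We call \eqref{loc} the localization condition. Since $H^V-E^V\ge0$ and $\one_B\ge0$, it follows from any inequality $c_1(H^V-E^V)+c_2\one_B\ge c_3$ with positive constants.

\section{Proof of the main theorem}
\subsection{Invariant cone}
In this subsection $\alpha$ and $\kappa$ are fixed. Let $\Lr$ be the real subspace of those $\eta\in L^2(\BR)$ with $\overline{\eta(k)}=\eta(-k)$. The scalar product is real on $\Lr$. Put
\[
\rho(k)=|\xi_0(k)|+e^{-|k|},\qquad S=\{\eta\in\Lr:\ |\eta|\le\rho\ \text{a.e.}\}.
\]
By (IR) we have $\rho\in L^2(\BR)$, and by (UV) we have $\xi_X\in S$ for every $X$. Let $\KK\subset\fff$ be the closure of the set of finite sums $\sum_lc_l\EE(\eta_l)$ with $c_l\ge0$ and $\eta_l\in S$. Then
\[
\CC=\{\Psi\in\hhh:\ \Psi(X)\in\KK\ \text{for a.e. }X\}
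\]
is a closed convex cone in $\hhh$.

\begin{lemma}\label{cone}
\begin{description}
\item[(1)] Every $\Psi\in\CC$ satisfies $\|\Psi(X)\|_\fff\le e^{\|\rho\|^2/2}\,(\Omega,\Psi(X))_\fff$ for a.e.\ $X$.
\item[(2)] The linear span of $\CC$ is dense in $\hhh$.
\item[(3)] $e^{-tH^V}\CC\subset\CC$ for all $t>0$.
\end{description}
\end{lemma}
\proof
(1) By \eqref{exp}, the bound $\|\psi\|\le e^{\|\rho\|^2/2}(\Omega,\psi)$ holds for $\psi=\EE(\eta)$, $\eta\in S$. It passes to positive combinations by the triangle inequality, and then to their limits.

(2) The cone contains $f\otimes\EE(\eta)$ for $0\le f\in L^2(\BRN)$ and $\eta\in S$. So it suffices to show that a vector $\psi\in\fff$ orthogonal to all these $\EE(\eta)$ is zero. Expanding $(\psi,\EE(s\eta))=0$ in powers of $s\in[-1,1]$ gives $\psi^{(n)}\perp\eta^{\otimes n}$ for all $\eta$ in the real vector space $\RR S$. By polarization, $\psi^{(n)}$ is orthogonal to all $n$-fold tensor products of elements of $\RR S$. As $\rho$ is even and strictly positive, the complex span of $S$ is dense in $L^2(\BR)$. Hence $\psi=0$.

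(3) Let $\eta\in S$. From \eqref{vanhove}, \eqref{weyl} and \eqref{exp} we get
\begin{equation}\label{flow}
e^{-tF(X)}\EE(\eta)=c\,\EE\big(e^{-t\kappa^2\omega}\eta+(1-e^{-t\kappa^2\omega})\xi_X\big).
\end{equation}
Here $c>0$, because the scalar products arising from \eqref{weyl} are between elements of $\Lr$. The argument on the right lies in $\Lr$, and at each $k$ it is a convex combination of $\eta(k)$ and $\xi_X(k)$. So it lies in $S$. Thus $e^{-tF(X)}\KK\subset\KK$, and $e^{-tF}\CC\subset\CC$.

Next, each element of $\CC$ is a limit of simple functions $\sum_lf_l\otimes\psi_l$ with $f_l\ge0$ and $\psi_l\in\KK$. The operator $e^{-t\hp}$ acts on the $f_l$ only and preserves their positivity (Lemma \ref{unique}). Hence $e^{-t\hp}\CC\subset\CC$. Since $\CC$ is closed, the Trotter formula $e^{-tH^V}=\text{s-}\lim_n(e^{-t\hp/n}e^{-tF/n})^n$ completes the proof.
\qed

\noindent{\it Proof of Proposition \ref{criterion}:}
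Let $n\ge1$. By Lemma \ref{cone}(2), there is $\Phi\in\CC$ whose spectral measure for $H^V$ gives positive mass to $[E^V,E^V+1/n)$. As $t\to\infty$, the energy of $e^{-tH^V}\Phi/\|e^{-tH^V}\Phi\|$ tends to the bottom of the support of this measure. By Lemma \ref{cone}(3) we therefore find unit vectors $\Psi_n\in\CC\cap D$ with
\begin{equation}\label{min}
(\Psi_n,(H^V-E^V)\Psi_n)<1/n .
\end{equation}
Pass to a subsequence that converges weakly, say to $\Psi$. By \eqref{min} and the Schwarz inequality, $((H^V-E^V)\Theta,\Psi_n)\to0$ for each $\Theta\in D$. Thus $\Psi$ is orthogonal to the range of $H^V-E^V$, that is, $H^V\Psi=E^V\Psi$.

It remains to see that $\Psi\ne0$. The functions $u_n(X)=(\Omega,\Psi_n(X))_\fff$ converge weakly in $L^2(\BRN)$ to $u(X)=(\Omega,\Psi(X))_\fff$. They are bounded in the Sobolev space $H^{1/2}(\BRN)$, by $(u_n,Tu_n)\le(\Psi_n,T\Psi_n)$ and \eqref{kin}. Rellich's theorem gives $\one_Bu_n\to\one_Bu$ in norm. Hence, by Lemma \ref{cone}(1), \eqref{loc} and \eqref{min},
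\[
\|\one_Bu\|^2\ge e^{-\|\rho\|^2}\liminf_{n\to\infty}\|\one_B\Psi_n\|^2\ge e^{-\|\rho\|^2}\gamma>0 .
\]
So $\Psi$ is a ground state. It is unique by Lemma \ref{unique}.
\qed

\subsection{Localization}\label{secloc}
Throughout this subsection we assume (EN) and (ND). The first inequality says that $U$ is small in low energy states.

\begin{lemma}\label{cluster}
For each $\varepsilon>0$ there is $\alpha_\varepsilon>0$ such that, for all $|\alpha|>\alpha_\varepsilon$ and $\kappa>0$,
\[
U\le\varepsilon+\alpha^{-2}(H^V-E^V).
\]
\end{lemma}
\proof
The unit vector $\psi=\WW(\xi_0)\Omega$ lies in $D(\hf)$, and
\[
(\psi,F(X)\psi)=\kappa^2(\xi_0,\omega\xi_0)+2\kappa\alpha\,{\rm Re}\,(\xi_0,g_X)=\alpha^2(G(X)-M),
\]
where $G(X)=2M-2\,{\rm Re}\,(g_0/\omega,g_X)$. The function $G$ does not depend on $\alpha$ or $\kappa$. It is continuous, and $G(0)=0$. Fix a normalized $f\in C_0^\infty(\BRN)$ with $(f,Gf)\le\varepsilon/2$. The trial state $f\otimes\psi$ gives
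\[
E^V\le(f,\hp f)+\alpha^2(\varepsilon/2-M).
\]
On the other hand, $H^V\ge N\inf V+\alpha^2(U-M)$ by Lemma \ref{square}. Subtracting, we obtain
\[
H^V-E^V\ge\alpha^2(U-\varepsilon/2)+N\inf V-(f,\hp f).
\]
The claim follows once $\alpha^2\varepsilon/2\ge(f,\hp f)-N\inf V$.
\qed

By (EN)(2) we can fix a normalized $v\in C_0^\infty(\BR)$ and $\delta>0$ with
\begin{equation}\label{v}
(v,(\sqrt{-\Delta}+NV)v)=-4\delta .
\end{equation}
Define
\[
w(z)=\int_{\BR}|v(y)|^2V(y+z)\,dy,\qquad
\vav(X)=(v,\sqrt{-\Delta}\,v)+\sum_{j=1}^Nw(x_j-x_1).
\]
We have $w(z)=(v(\cdot-z),Vv(\cdot-z))$, and $V$ maps $H^1(\BR)$ boundedly into $L^2(\BR)$. So $w$ is bounded and continuous. The second inequality compares $\VV$ with $\vav$.

\begin{lemma}\label{average}
For all $\alpha\in\RR$ and $\kappa>0$ we have $\VV-\vav\le H^V-E^V$.
\end{lemma}
\proof
For $y\in\BR$ consider the joint translation of particles and field,
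\[
\Psi(X)\mapsto\Gamma(e^{-ik\cdot y})\Psi(x_1-y,\dots,x_N-y).
\]
This unitary commutes with $H^0$ and carries $H^V$ into $H^0+\sum_jV(x_j-y)$. Let $\Psi\in D$ be normalized, and put $\Psi_y=v(x_1-y)\Psi\in D$. Then
\begin{equation}\label{trial}
E^V\|\Psi_y\|^2\le(\Psi_y,H^0\Psi_y)+\sum_{j=1}^N(\Psi_y,V(x_j-y)\Psi_y).
\end{equation}
We integrate over $y$. The left side gives $E^V$. The $j$-th potential term gives $(\Psi,w(x_j-x_1)\Psi)$. The operator $H^0-T_1(p_1)$ commutes with functions of $x_1$, so it contributes its expectation in $\Psi$.

For the remaining term, let $\hat\Psi(p)$ be the unitary Fourier transform of $\Psi$ in $x_1$, with values in $L^2(\RR^{d(N-1)};\fff)$. Plancherel's theorem in $(x_1,y)$ and the inequality $T_1(p+q)\le T_1(p)+|q|$ yield
\begin{align*}
\int(\Psi_y,T_1(p_1)\Psi_y)\,dy&=\iint T_1(p+q)\,|\hat v(q)|^2\|\hat\Psi(p)\|^2\,dp\,dq\\
&\le(\Psi,T_1(p_1)\Psi)+(v,\sqrt{-\Delta}\,v).
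\end{align*}
Altogether $E^V\le H^0+\vav$. Adding $\VV$ to both sides proves the lemma.
\qed

The last lemma is a statement about functions on $\BRN$ that do not involve $\alpha$ or $\kappa$.

\begin{lemma}\label{pointwise}
There are a bounded measurable set $B\subset\BRN$ and $C>0$ such that
\[
2\delta\le\VV-\vav+CU+C\one_B .
\]
\end{lemma}
\proof
Let $A=\{X:\ |x_j-x_1|\le r\text{ for all }j\}$. By \eqref{v} and the continuity of $w$, we can choose $r>0$ so that $\vav\le-3\delta$ on $A$. By (EN)(1), choose $R>0$ so that $NV(y)\ge-\delta$ for $|y|>R$. Let $B=\{X\in A:\ |x_1|\le R+r\}$. On $A\setminus B$ all $|x_j|$ exceed $R$, so $\VV-\vav\ge2\delta$ there.

By (ND), the continuous function
\[
W_{1j}(z)-W_{1j}(0)=\int_{\BR}\frac{\la_1\la_j}{\omega}\,(1-\cos(k\cdot z))\,dk,\qquad j\ge2,
\]
is strictly positive for $z\ne0$. By the Riemann--Lebesgue lemma it tends to $-W_{1j}(0)>0$ at infinity. Hence $U$ has a positive lower bound outside $A$. Since $U\ge0$ and $\VV-\vav$ is bounded below, a large $C$ makes the inequality true on $B$ and outside $A$ as well.
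\qed

\subsection{Proof of Theorem \ref{enhanced} and Theorem \ref{weak}}
\noindent{\it Proof of Theorem \ref{enhanced}:}
Take $B$ and $C$ from Lemma \ref{pointwise}, and let $\bar\alpha=\alpha_\varepsilon$ with $\varepsilon=\delta/C$. For $|\alpha|>\bar\alpha$ and any $\kappa>0$, insert Lemmas \ref{cluster} and \ref{average} into Lemma \ref{pointwise}. The result is
\[
\delta\le(1+C\alpha^{-2})(H^V-E^V)+C\one_B .
\]
So the localization condition holds, and Proposition \ref{criterion} applies.
\qed

\noindent{\it Proof of Theorem \ref{weak}:}
Let $h=\hp+\alpha^2(U-M)$, which differs from $\heff$ by a constant. Let $\Pi$ be the finite rank projection onto its ground states. By assumption and Lemma \ref{square}, there is $b>0$ with
\[
H^V\ge h\ge E_0(h)+b(1-\Pi)\qquad\text{for all }\kappa>0 .
\]
Take a normalized ground state $f\in H^1(\BRN)$ of $h$ and set $\Psi_\kappa(X)=f(X)\WW(\xi_X)\Omega$. By \eqref{vanhove},
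\[
(\Psi_\kappa,H^V\Psi_\kappa)=E_0(h)+(\Psi_\kappa,T\Psi_\kappa)-(f,Tf).
\]
By (UV) and (IR), $X\mapsto\xi_X\in L^2(\BR)$ is of class $C^1$, and both $\xi_X$ and its gradient are $O(1/\kappa)$ uniformly in $X$. The map $\xi\mapsto\WW(\xi)\Omega=e^{-\|\xi\|^2/2}\EE(\xi)$ is $C^1$ in the real sense. Hence $\Psi_\kappa\to f\otimes\Omega$ in $H^1(\BRN;\fff)$ as $\kappa\to\infty$, and $E^V\le E_0(h)+b/4$ for large $\kappa$.

Choose a ball $B$ with $\|\Pi(1-\one_B)\|\le1/2$, so that $\Pi\le2\cdot\one_B+1/2$. For large $\kappa$ we get
\[
H^V-E^V\ge b(3/4-\Pi)\ge b/4-2b\,\one_B ,
\]
and Proposition \ref{criterion} applies again.
\qed

\appendix
\section{Positivity and uniqueness}
We use the Perron--Frobenius theorem in the following textbook form.

\begin{proposition}\label{pf}
Let $A$ be self-adjoint and bounded below on the $L^2$ space of a $\sigma$-finite measure.
\begin{description}
\item[(1)] If $e^{-tA}$ preserves positivity for all $t>0$, and $A$ has a unique ground state which is strictly positive, then $e^{-tA}$ improves positivity for all $t>0$.
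\item[(2)] Suppose that $e^{-tA}$ improves positivity for all $t>0$. Let $Y$ be a real multiplication operator that is infinitesimally $A$-bounded. Then $e^{-t(A+Y)}$ preserves positivity, and $\ker(A+Y-E_0(A+Y))$ has dimension at most one.
\end{description}
\end{proposition}
\proof
Part (1) is contained in \cite[Theorem XIII.44]{rs78}. For (2), let $Y_n=Y\one_{\{|Y|\le n\}}$. The operators $A+Y_n$ and $A+Y-Y_n$ are uniformly bounded below. They converge on $D(A)$, hence in the strong resolvent sense, to $A+Y$ and $A$ respectively. Under these conditions \cite[Theorem XIII.45]{rs78} states that $e^{-t(A+Y)}$ inherits two properties from $e^{-tA}$: it preserves positivity, and together with $L^\infty$ it acts irreducibly. By \cite[Theorem XIII.43]{rs78}, the norm of such an operator is a simple eigenvalue if it is an eigenvalue at all.
\qed

\begin{lemma}\label{unique}
Under (V), (UV) and (IR), $e^{-t\hp}$ preserves positivity on $L^2(\BRN)$, and $\ker(H^V-E^V)$ has dimension at most one.
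\end{lemma}
\proof
The formula $e^{-t\sqrt s}=t\int_0^\infty(4\pi\tau^3)^{-1/2}e^{-t^2/4\tau}e^{-\tau s}d\tau$, with $s=p_j^2+m_j^2$, exhibits $e^{-tT_j(p_j)}$ as a positive mixture of heat kernels. So $e^{-tT}$ has a strictly positive kernel. Proposition \ref{pf}(2) with $A=T$ and $Y=\VV$ gives the first claim.

In the Schr\"odinger representation \cite[Chapter I]{sim74}, $\fff$ is the $L^2$ space of a probability space $Q$. There $\Omega=1$, each $\phi(g)$ with $g\in\Lr$ is multiplication by a real function, and $e^{-t\hf}$ preserves positivity. Since $\ker\hf$ is spanned by $\Omega$, Proposition \ref{pf}(1) shows that $e^{-t\hf}$ improves positivity. Hence so does $e^{-t(T+\kappa^2\hf)}$ on $L^2(\BRN\times Q)$. As $g_X\in\Lr$, Proposition \ref{pf}(2) applies with $A=T+\kappa^2\hf$ and $Y=\VV+\kappa\hi$.
\qed

\begin{thebibliography}{BSS24}
\bibitem[BSS24]{bss24} V. Betz, T. Schmidt and M. Sellke, Enhanced binding for a quantum particle coupled to scalar quantized field, arXiv:2410.22569.
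\bibitem[Der03]{der03} J. Derezi\'nski, Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem, {\it Ann. Henri Poincar\'e} {\bf 4} (2003), 713--738.
\bibitem[G\'er00]{ger00} C. G\'erard, On the existence of ground states for massless Pauli--Fierz Hamiltonians, {\it Ann. Henri Poincar\'e} {\bf 1} (2000), 443--459.
\bibitem[GS12]{gs12} C. G\'erard and I. Sasaki, Binding condition for a general class of quantum field Hamiltonians, arXiv:1206.4764.
\bibitem[GLL01]{gll01} M. Griesemer, E. H. Lieb and M. Loss, Ground states in non-relativistic quantum electrodynamics, {\it Invent. Math.} {\bf 145} (2001), 557--595.
\bibitem[HM22]{hm22} F. Hiroshima and O. Matte, Ground states and associated path measures in the renormalized Nelson model, {\it Rev. Math. Phys.} {\bf 34} (2022); arXiv:1903.12024.
\bibitem[HS08]{hs08} F. Hiroshima and I. Sasaki, Enhanced binding of an $N$-particle system interacting with a scalar Bose field I, {\it Math. Z.} {\bf 259} (2008), 657--680.
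\bibitem[HS15]{hs15} F. Hiroshima and I. Sasaki, Enhanced binding of an $N$-particle system interacting with a scalar field II. Relativistic version, {\it Publ. RIMS} {\bf 51} (2015); arXiv:1202.2629. Statement numbers refer to the arXiv version.
\bibitem[HSp01]{hs01} F. Hiroshima and H. Spohn, Enhanced binding through coupling to a quantum field, {\it Ann. Henri Poincar\'e} {\bf 2} (2001), 1159--1187.
\bibitem[MM18]{mm18} O. Matte and J. S. M{\o}ller, Feynman--Kac formulas for the ultra-violet renormalized Nelson model, {\it Ast\'erisque} {\bf 404} (2018).
\bibitem[Miy18]{miy18} T. Miyao, On the semigroup generated by the renormalized Nelson Hamiltonian, arXiv:1803.08659.
\bibitem[RS78]{rs78} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\bibitem[Sim74]{sim74} B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.
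\bibitem[Spo98]{spo98} H. Spohn, Ground state of a quantum particle coupled to a scalar Bose field, {\it Lett. Math. Phys.} {\bf 44} (1998), 9--16.
\end{thebibliography}
\end{document}
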